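\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.3in,8.5in},centering]{geometry}

\newcommand{\calu}{\mathcal{U}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Unknotting twists and a sum of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which linking numbers can occur for a full twist that unknots a given knot?
Allen and Livingston showed that the invariant $\nu^+$ leaves at most two
positive values for each sign of twist, and they tabulated the candidates for
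alternating knots. We give short proofs of both theorems. The argument compares
two ways of blowing down a link of two unknots. It uses neither rational
homology balls nor any inequality for definite four-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The torus knot $T(p,p+1)$, $p\ge2$, is the closure of a braid on $p$ strands and
also of a braid on $p+1$ strands. A left-handed full twist on all the strands of
either braid produces an unknot. In general, a \emph{twist} on a knot $K$ is one
full twist on the strands passing through an unknotted circle $C$. It is
\emph{positive} if right-handed and \emph{negative} if left-handed, and its
\emph{linking number} is $l=|\lk(K,C)|$. Following Allen and Livingston~\cite{AL},
we write $l^\pm\in\calu(K)$ if a twist with this sign and linking number unknots
$K$. Thus $\calu(T(p,p+1))$ contains $p^-$ and $(p+1)^-$. Taking the mirror image
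of $K$ exchanges $l^+$ and $l^-$, so it is enough to study negative twists.

The paper~\cite{AL} develops many obstructions. We take its main theorem to be
the one that applies to every knot and makes $\calu(K)$ small,
\cite[Theorem~8.2]{AL}: if $l>0$ and $l^-\in\calu(K)$, then $l$ is determined by
$\nu^+(K)$, except that two consecutive values are allowed when $\nu^+(K)$ is a
triangular number. Our purpose is to give a simpler proof of that theorem. We
also prove the formula behind it, the resulting bound $|\calu(K)|\le6$, and the
classification for alternating knots, all at the strength stated in~\cite{AL}.

The bound on $l$ goes back to Aceto and Golla~\cite{AG} and to Sato~\cite{Sato};
the method appears in work of Borodzik and Livingston~\cite{BL} on cuspidal
curves. The proofs in~\cite{AG,AL,Sato} share one plan. The surgery
$S^3_{l^2}(K)$ bounds a rational homology ball. By the four-dimensional theory of
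Ozsv\'ath and Szab\'o~\cite{OSabs}, its correction terms vanish on the Spin$^c$
structures that extend over the ball. One finds those structures and applies the
surgery formula of Ni and Wu~\cite{NW}. The case $l=0$ needs its own argument.

We keep only the surgery formula, and apply it to $S^3_{l^2+1}(K)$. With its
orientation reversed, this manifold is also a positive surgery, and comparing the
two descriptions gives an identity. That identity is not new: in other
coordinates it is \cite[Corollary~9.7]{AL}, where it supplements the rational
ball obstruction. What we add is a parametrization in which it becomes the
formula for a product of sums of two squares, and the observation that it then
makes the rational ball argument unnecessary. The device of playing a positive
surgery against a negative one, to force the invariants $V_i$ to vanish, comes
from the work of Ni and Wu on cosmetic surgery~\cite{NW}.

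\smallskip
\noindent{\bf Outline}
\begin{itemize}
\item Section~\ref{sec:geom} describes the two blow-downs.
\item Section~\ref{sec:hf} states the facts we use from Heegaard Floer theory.
\item Section~\ref{sec:main} proves the identity and deduces the main theorem,
Theorem~\ref{thm:main}.
\item Section~\ref{sec:alt} treats alternating knots. A short argument with
spanning surfaces replaces the Casson--Gordon theory used for them in~\cite{AL}.
\item Section~\ref{sec:comments} comments on the scope of the method.
\end{itemize}

No result of~\cite{AL} is used in the proofs. References to it follow the
numbering of the arXiv version.

\section{The geometry of an unknotting twist}\label{sec:geom}

Let $X_n(K)$ be the four-manifold obtained from $B^4$ by attaching an $n$-framed
two-handle along $K$. Its boundary is $S^3_n(K)$. Recall from
\cite[Chapter~5]{GS} that blowing down an unknot of framing $\pm1$ in a handle
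diagram splits off a summand $\pm\CP$. It puts a full twist of sign $\mp$ in the
strands passing through that unknot, and it changes the framing of a component
having linking number $l$ with it by $\mp l^2$.

\begin{lemma}\label{lem:geom}
Suppose that $l^-\in\calu(K)$, where $l\ge0$, and let $n=l^2+1$. There are a knot
$J$ and a simply connected four-manifold $X$ with oriented decompositions
\[
X_n(K)\cs\CPbar\;\cong\;X\;\cong\;\bigl(-X_n(J)\bigr)\cs\CP .
\]
Moreover, $H_2(X)$ has a basis $u,v$ with $u\cdot u=1$ and $v\cdot v=-1$, such that
$u+lv$ generates $H_2(X_n(K))$ and $lu-v$ generates $H_2(X_n(J))$.
\end{lemma}

\begin{proof}
The knot $K$ is obtained from an unknot $U$ by a positive twist along an unknot
$C$, which we orient so that $\lk(U,C)=l$. Form $X$ by attaching two-handles to
$B^4$ along $U$ with framing $1$ and along $C$ with framing $-1$. The classes
$u,v$ of these handles satisfy $u\cdot u=1$, $v\cdot v=-1$ and $u\cdot v=l$.

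Blowing down $C$ turns $U$ into $K$, with framing $n$. Blowing down $U$ instead
turns $C$ into some knot with framing $-n$; let $J$ be its mirror image. This
gives the two decompositions. In each, the second homology of the first summand
is the orthogonal complement of the class that was blown down. Finally,
$v^\perp$ is generated by $u+lv$, and $u^\perp$ is generated by $lu-v$.
\end{proof}

\section{Background from Heegaard Floer theory}\label{sec:hf}

\subsection{The invariants $V_i$ and $\nu^+$}
Every knot $K$ has integer invariants
\begin{equation}\label{eq:mono}
V_0(K)\ge V_1(K)\ge V_2(K)\ge\cdots\ge0,
\end{equation}
which are eventually zero~\cite{Ras,NW}. The least $i\ge0$ with $V_i(K)=0$ is
denoted $\nu^+(K)$; see~\cite{HW}.

\subsection{Correction terms}
A rational homology sphere $Y$ with a Spin$^c$ structure $\ft$ has a correction
term $d(Y,\ft)\in\mathbb{Q}$, and by \cite[Section~4]{OSabs},
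\begin{equation}\label{eq:rev}
d(Y,\ft)+d(-Y,\ft)=0 .
\end{equation}

\begin{theorem}[Ni--Wu]\label{thm:nw}
Let $n>0$, let $\fs$ be a Spin$^c$ structure on $X_n(K)$ with restriction $\ft$ to
the boundary, and let $c$ be the value of $c_1(\fs)$ on a generator of
$H_2(X_n(K))$. If $|c|\le n$, then
\[
d(S^3_n(K),\ft)=\frac{c^2}{4n}-\frac14-2V_{(n-|c|)/2}(K).
\]
\end{theorem}

This is the integer case of \cite[Proposition~1.6]{NW}, which is usually written
\[
d(S^3_n(K),i)=\frac{(2i-n)^2-n}{4n}-2V_{\min\{i,\,n-i\}}(K),\qquad 0\le i\le n.
\]
The label $i$ of $\ft$ is defined by $2i\equiv c+n \pmod{2n}$, as in
\cite[Section~2.4]{OSint}, so one takes $i=(n+c)/2$.

\subsection{Alternating knots}
Let $K$ be alternating and let $k=-\sigma(K)/2$, with the convention that the
right-handed trefoil has signature $-2$. The computation of the knot Floer
complex of $K$ in~\cite{OSalt,Pet} gives
\begin{equation}\label{eq:alt}
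V_i(K)=\max\bigl\{0,\ \lceil (k-i)/2\rceil\bigr\},\qquad i\ge0 .
\end{equation}
This formula is needed only in Section~\ref{sec:alt}.

\section{Unknotting twists: the two squares identity}\label{sec:main}

\begin{theorem}\label{thm:id}
Let $K$, $l$, $n$ and $J$ be as in Lemma~\ref{lem:geom}. If $a$ and $b$ are odd
integers with $|a+lb|\le n$ and $|la-b|\le n$, then
\begin{equation}\label{eq:id}
V_{(n-|a+lb|)/2}(K)+V_{(n-|la-b|)/2}(J)=\frac{a^2+b^2-2}{8}.
\end{equation}
\end{theorem}

\begin{proof}
The class in $H^2(X)$ taking the values $a$ on $u$ and $b$ on $v$ is
characteristic, so it is $c_1(\fs)$ for a Spin$^c$ structure $\fs$ on $X$. Through
the two decompositions of $X$, the structure $\fs$ induces Spin$^c$ structures on
$X_n(K)$ and $X_n(J)$, with $c=a+lb$ and $c=la-b$ respectively. Both restrict to
$\fs|_{\partial X}$ on the boundary, and $S^3_n(K)\cong\partial X\cong-S^3_n(J)$.
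By~\eqref{eq:rev}, the two correction terms given by Theorem~\ref{thm:nw} add up
to zero. Hence twice the left side of~\eqref{eq:id} equals
\[
\frac{(a+lb)^2+(la-b)^2}{4n}-\frac12
=\frac{(l^2+1)(a^2+b^2)}{4n}-\frac12
=\frac{a^2+b^2-2}{4}.\qedhere
\]
\end{proof}

The right side of~\eqref{eq:id} vanishes when $a=b=1$, and both terms on the left
are nonnegative. This is enough to eliminate $J$.

\begin{theorem}\label{thm:vals}
Suppose that $l^-\in\calu(K)$, and let $g=l(l-1)/2$. Then $V_g(K)=0$. If $l>0$, then
\[
V_{g-jl}(K)=\frac{j(j+1)}2\qquad\text{for all integers $j$ with }
0\le j\le\frac{l-1}2 .
\]
\end{theorem}

\begin{proof}
If $l=0$, then $(a,b)=(1,1)$ gives $V_0(K)+V_0(J)=0$, so $V_0(K)=0$.

If $l>0$, take $(a,b)=(1,2j+1)$. Since $1\le b\le l$, both $a+lb$ and $la-b$ lie
in $[0,n]$, and~\eqref{eq:id} reads
\[
V_{g-jl}(K)+V_{g+1+j}(J)=\frac{j(j+1)}2 .
\]
The case $j=0$ shows that $V_g(K)=V_{g+1}(J)=0$. By~\eqref{eq:mono}, the term
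$V_{g+1+j}(J)$ therefore vanishes for every $j\ge0$.
\end{proof}

For $l>0$ this is \cite[Theorem~8.1]{AL}, with the odd and even cases written as
one formula. For $l=0$ it is Sato's result~\cite{Sato} that $0^-\in\calu(K)$
forces $\nu^+(K)=0$. We can now prove the main theorem, \cite[Theorem~8.2]{AL}.

\begin{theorem}\label{thm:main}
Let $K$ be a knot and set $\lambda=\frac12\bigl(1+\sqrt{1+8\nu^+(K)}\bigr)$. Every
$l>0$ with $l^-\in\calu(K)$ satisfies $\lambda\le l\le\lambda+1$. In particular,
there are at most two such $l$, and:
\begin{enumerate}
\item if there are two, then $\nu^+(K)=\gamma(\gamma+1)/2$ for an integer
$\gamma\ge0$, and they are $\lambda$ and $\lambda+1$;
\item if $\nu^+(K)$ is not of this form, the only candidate is $l=\lceil\lambda\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $f(x)=x(x-1)/2$ is strictly increasing for $x\ge1$. We have
$\lambda\ge1$ and $f(\lambda)=\nu^+(K)$. Since $V_g(K)=0$, we get
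$f(\lambda)\le g=f(l)$, so $\lambda\le l$. If $l\ge3$, then $V_{g-l}(K)=1$, and
\eqref{eq:mono} gives $f(\lambda)\ge g-l+1=f(l-1)$. Thus $l\le\lambda+1$, an
inequality that is automatic for $l\le2$.

The interval $[\lambda,\lambda+1]$ contains two integers if $\lambda$ is an integer,
and otherwise only $\lceil\lambda\rceil$. Finally, $\lambda$ is an integer
$\gamma+1$ exactly when $\nu^+(K)=\gamma(\gamma+1)/2$.
\end{proof}

The next statement is \cite[Corollaries~8.4 and~8.5]{AL}.

\begin{corollary}
The set $\calu(K)$ has at most three elements of each sign. If it has six
elements, then it is $\{2^-,1^-,0^-,0^+,1^+,2^+\}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, if there are at least three negative elements, then
one of them is $0^-$. In that case $\nu^+(K)=0$ by Theorem~\ref{thm:vals}, so
$\lambda=1$ and the others are $1^-$ and $2^-$. Apply the same argument to the
mirror image of $K$.
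\end{proof}

\begin{example}
For $K=T(p,p+1)$ with $p\ge2$, the two twists of the introduction force
$\lambda=p$. This recovers $\nu^+(K)=p(p-1)/2$, and shows that $p^-$ and $(p+1)^-$
are the only negative elements of $\calu(K)$.
\end{example}

\section{Unknotting twists: alternating knots}\label{sec:alt}

For $l=0$ and $l=2$ we need an upper bound on the signature. It is a special case
of the signature obstructions of \cite[Section~5]{AL}; see also~\cite{AY}. We prove
it with the formula of Gordon and Litherland~\cite{GL}: if $F\subset S^3$ is a
connected, possibly nonorientable, spanning surface for a knot $K$, then
\begin{equation}\label{eq:gl}
\sigma(K)=\sign(G_F)-\tfrac12\lk(K,K_F).
\end{equation}
Here $K_F$ is a parallel copy of $K$ in $F$, oriented in the same direction. The
symmetric form $G_F$ on $H_1(F;\mathbb{Q})$ is given by $G_F(x,y)=\lk(x,\tilde y)$,
where $\tilde y$ is the cycle obtained by pushing $y$ off $F$ to both sides.

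\begin{lemma}\label{lem:sig}
If $K$ is any knot, $l$ is even and $l^-\in\calu(K)$, then $\sigma(K)\le2-l^2/2$.
\end{lemma}

\begin{proof}
Let $U$ and $C$ be as in the proof of Lemma~\ref{lem:geom}. A Seifert surface for
$U$ transverse to $C$ meets $C$ in an even number of points. Tubing these together
in consecutive pairs along $C$ gives a spanning surface $F$ for $U$ that misses
$C$. The positive twist is a diffeomorphism of the exterior of $C$, and it carries
$F$ to a spanning surface $F'$ for $K$.

The twist adds $\lk(x,C)\lk(y,C)$ to the linking number of any two disjoint cycles
$x$ and $y$. Hence $\lk(K,K_{F'})=\lk(U,U_F)+l^2$. For the same reason, $G_F$ and
$G_{F'}$ agree on the kernel of $\lk(\,\cdot\,,C)$. This subspace has codimension at
most one, so the signatures of the two forms differ by at most $2$. Now
apply~\eqref{eq:gl} to $F$ and $F'$, and use $\sigma(U)=0$.
\end{proof}

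\begin{theorem}\label{thm:alt}
If $K$ is alternating and $l^-\in\calu(K)$, then $l\le4$, and the signature of $K$
is restricted as follows.
\[
\begin{array}{c|ccccc}
l&0&1&2&3&4\\ \hline
\sigma(K)&\ 0\text{ or }2\ &\ \ge0\ &\ -2\text{ or }0\ &\ -4\text{ or }{-2}\ &\ -8\text{ or }{-6}
\end{array}
\]
\end{theorem}

\begin{proof}
Let $k=-\sigma(K)/2$ and $g=l(l-1)/2$. We compare Theorem~\ref{thm:vals}
with~\eqref{eq:alt}.

The equation $V_g(K)=0$ gives $k\le g$. Together with Lemma~\ref{lem:sig}, this
settles the cases $l=0,1,2$.

If $l\ge3$, then $V_{g-l}(K)=1$, so $k-g+l\in\{1,2\}$. This gives $k\in\{1,2\}$ for
$l=3$, and $k\in\{3,4\}$ for $l=4$.

If $l\ge5$, then also $V_{g-2l}(K)=3$, so $k-g+2l\in\{5,6\}$. The two conditions
together force $l=5$ and $k=6$. Then $V_1(K)=3$ and $V_6(K)=0$. Apply~\eqref{eq:id}
with $n=26$ and with $(a,b)=(-1,5)$ and $(-1,3)$:
\[
V_1(K)+V_8(J)=3,\qquad V_6(K)+V_9(J)=1 .
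\]
Thus $V_8(J)=0$ and $V_9(J)=1$, contradicting~\eqref{eq:mono}.
\end{proof}

The mirror image of $K$ is alternating and has the opposite signature. Applying
the theorem to both knots gives the classification of \cite[Theorem~12.3]{AL}.

\begin{corollary}
For an alternating knot $K$, the set $\calu(K)$ is contained in the set listed
beside its signature.
\[
\begin{array}{c|c}
\sigma(K)&\text{candidates}\\ \hline
0&\{2^-,1^-,0^-,0^+,1^+,2^+\}\\
\pm2&\{1^\mp,0^\mp,2^\pm,3^\pm\}\\
\pm4&\{1^\mp,3^\pm\}\\
\pm6,\ \pm8&\{1^\mp,4^\pm\}\\
>8&\{1^-\}\\
<-8&\{1^+\}
\end{array}
\]
\end{corollary}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item Lemma~\ref{lem:geom} uses the fact that $U$ and $C$ are both unknotted, which
is exactly the hypothesis of~\cite{AL}. The theorems of Aceto--Golla~\cite{AG} and
Sato~\cite{Sato} also apply under weaker, four-dimensional hypotheses, and we do
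not reprove them in that generality. Nor do we revisit the obstructions
in~\cite{AL} that are not mentioned above.

\item Sato remarks in \cite[Section~3]{Sato} that the Spin$^c$ structures extending
over the rational ball can be found by restriction from $\CPbar$. Our use of
Spin$^c$ structures on $X$ is in the same spirit. His shortcut still relies on the
vanishing theorem for rational balls, and it does not cover $l=0$. Moreover, no
rational ball argument for $S^3_{25}(K)$ based on the $V_i$ can exclude $l=5$ in
Theorem~\ref{thm:alt}, because $S^3_{25}(T(2,13))$ does bound a rational
ball~\cite{AG}. The identity~\eqref{eq:id} handles all of these cases.

\item Two negative unknotting twists with linking numbers $l,m>0$ give a smooth
sphere in $\CP\cs\CPbar$ in the class $(l,m)$. The conclusion $|l-m|\le1$ therefore
also follows from Luo's classification of such classes~\cite{Luo}. That route does
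not relate $l$ to $\nu^+(K)$.
\end{enumerate}

\end{document}
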